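\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ur}{\in_R}

\title{Maximum degree in random planar graphs via switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m$ edges. Kang and Missethan proved that in the sparse regime its maximum degree is concentrated on two explicit values, both inside and outside the largest component. We give a short proof by Cayley's formula and double counting. The orders of the components are the only information on $P(n,m)$ that it takes from the literature, and the degrees outside the largest component are deduced from those inside by moving a single edge. The proof extends the known range from $m\le n+n^{1-\delta}$ to $m\le n+n/(\log n)^8$.
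\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
By a classical theorem of Bollob\'as \cite{Bol}, the maximum degree of the Erd\H{o}s--R\'enyi random graph $G(n,m)$ with $m=o(n\log n)$ takes one of two values \emph{whp}, that is, with probability $1-o(1)$ as $n\to\infty$. For a random planar graph on $n$ vertices with an unrestricted number of edges, McDiarmid and Reed \cite{MR} showed that the maximum degree is whp of order $\log n$. Drmota, Gim\'enez, Noy, Panagiotou, and Steger \cite{DGNPS} located it up to $O(\log\log n)$.

Now let $\PP(n,m)$ be the class of planar graphs on $[n]:=\{1,\dots,n\}$ with $m=m(n)$ edges, and let $P=P(n,m)\ur\PP(n,m)$, where $\ur$ indicates a uniform choice. Kang and Missethan \cite{KM} proved two-point concentration of the maximum degree $\Delta(P)$ for $m\le n+n^{1-\delta}$, where $\delta>0$ is fixed. Their proof cuts $P$ into a large complex part, a small complex part, and a non-complex part. It starts from a seven-part structure theorem, drawn from work of Kang and \L{}uczak \cite{KL} and of Kang, Mo\ss hammer, and Spr\"ussel \cite{KMS}. This supplies, among other things, the orders of the three parts, bounds on the order and the maximum degree of the core, and the number of edges in the non-complex part. The complex parts are then reduced to a balls-into-bins model by Pr\"ufer sequences. The non-complex part is reduced to the same model by way of the critical $G(n,m)$ and a random multigraph.

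In this paper we show that this decomposition and these auxiliary models can be dispensed with. Of the structure theorem we keep only the order and the uniqueness of the giant component (Theorem~\ref{thm:orders}). We do not reprove that result. It says nothing about degrees, and its role is to identify the parameters $\ell$ and $r$ in the statement below.

\subsection{Main results}
We write $v(H)$ for the number of vertices of a graph $H$. Throughout, $L$ is the largest component of $P$ and $R:=P\setminus L$. The next two definitions are those of \cite{KM}.

\begin{definition}
Put $g(y):=y^{y+1/2}e^{-y}$. For real $n,k\ge1$ let $\nu(n,k)$ be the positive solution $y$ of $n(k/n)^y=g(y)$, and let $\nu(n):=\nu(n,n)$.
\end{definition}
The solution is unique and exceeds $1$, because the logarithm of $n(k/n)^y/g(y)$ is positive on $(0,1]$, is concave on $[1,\infty)$, and tends to $-\infty$.

\begin{definition}\label{def:ranges}
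The functions $\ell=\ell(n)$ and $r=r(n)$ are given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|cc}
&range of $m$&$\ell$&$r$\\ \hline
(a)&$m=n/2+s$ with $n^{2/3}\ll s\ll n$&$s$&$n$\\
(b)&$2m/n$ tends to a constant in $(1,2)$&$n$&$n$\\
(c)&$m=n+t$ with $n^{3/5}\ll -t\ll n$&$n$&$|t|$\\
(d)&$m=n+t$ with $tn^{-3/5}$ tending to a real constant&$n$&$n^{3/5}$\\
(e)&$m=n+t$ with $n^{3/5}\ll t\ll n$&$n$&$(n/t)^{3/2}$
\end{tabular}
\end{center}
\end{definition}

For $m\le n+n^{1-\delta}$ the following is the main theorem of \cite{KM}.

\begin{thm}\label{thm:main}
Let $m$, $\ell$, $r$ be as in Definition~\ref{def:ranges}, with $m\le n+n/(\log n)^8$, and let $\varepsilon>0$. Then whp
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\fl{\nu(\ell)-\varepsilon}+1\le\Delta(L)\le\fl{\nu(\ell)+\varepsilon}+1$;
\item $\fl{\nu(r)-\varepsilon}\le\Delta(R)\le\fl{\nu(r)+\varepsilon}$.
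\end{enumerate}
Consequently, whp $\Delta(P)\in\{D,D+1\}$ for $D:=\max\{\fl{\nu(\ell)+2/3},\fl{\nu(r)-1/3}\}$.
\end{thm}

The five ranges play no part in our argument. What we prove is the following statement, for which we quote only Cayley's formula and Tutte's count of planar maps. (The notation $\Theta_p$ is recalled in Section~\ref{sub:notation}.)

\begin{thm}\label{thm:general}
Let $\ell=\ell(n)\ge\sqrt n$ and $r=r(n)\to\infty$, and let $m\le n+\ell/(\log n)^8$. Suppose that $v(L)=\Theta_p(\ell)$, that $v(R)=\Theta_p(r)$, and that whp each component of $R$ has at most $v(L)/2$ vertices. Then for every $\varepsilon>0$ statements {\normalfont(i)} and {\normalfont(ii)} hold whp.
\end{thm}

Two further theorems of \cite{KM} treat smaller and larger $m$. We include brief proofs of both, independent of the main argument. The first is essentially a statement about $G(n,m)$.

\begin{thm}\label{thm:sub}
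If $1\le m\le n/2+O(n^{2/3})$ and $\varepsilon>0$, then whp
\[\fl{\nu(n,2m)-\varepsilon}\le\Delta(P)\le\fl{\nu(n,2m)+\varepsilon}.\]
\end{thm}

\begin{thm}\label{thm:dense}
Let $m=\fl{\mu n}$ for a constant $\mu\in(1,3)$. If whp $\Delta(P)$ lies in $I=I(n)\subseteq[n]$, then $|I|\to\infty$.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the quoted results, and Section~\ref{sec:strategy} explains the idea of the proof. Section~\ref{sec:cycles} shows that components have few cycles and small cores, and Section~\ref{sec:connected} deals with degrees in connected graphs. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:sub} and~\ref{thm:dense} in Section~\ref{sec:other}. We close with a question in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sub:notation}
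Graphs are simple and labelled unless we say otherwise, and logarithms are natural. For a graph $G$ we denote by $e(G)$ its number of edges, by $L(G)$ its largest component (ties are broken by the smallest label), and by $R(G)$ the graph $G\setminus L(G)$. For a connected graph $H$ let $j(H):=e(H)-v(H)+1$. If $H$ is planar, then $j(H)\le2v(H)$. Let $\CC(q,j)$ be the class of connected planar graphs $H$ on $[q]$ with $j(H)=j$. We write $(x)_k:=x(x-1)\cdots(x-k+1)$.

We write $X=O_p(f)$ if for every $\gamma>0$ there is a constant $K$ such that $\prob{|X|\le Kf}\ge1-\gamma$ for large $n$. We write $X=\Theta_p(f)$ if the same is true of the event $f/K\le X\le Kf$.

\subsection{Cores and rooted forests}
The \emph{core} of a connected graph with a cycle is its maximal subgraph of minimum degree at least two. As the core of a tree we take its smallest vertex. Deleting the edges of the core leaves a forest whose roots are the vertices of the core, and the words parent, child, and descendant refer to this forest. Attaching trees preserves planarity. So if $H\ur\CC(q,j)$ is conditioned on its core, the forest is uniform among all forests on $[q]$ with these roots.

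By Cayley's formula (see \cite{Moon}), there are $cq^{q-c-1}$ forests on $[q]$ with $c$ prescribed roots, one in each tree.

\begin{lem}\label{lem:children}
In a uniform forest on $[q]$ with $c$ prescribed roots, a vertex $z$ has at least $k$ children with probability at most $(k+1)/k!$ if $z$ is a root, and at most $1/k!$ otherwise.
\end{lem}
\begin{proof}
Fix $k$ non-roots other than $z$, and consider the forests in which they are all children of $z$. Cutting them off $z$ is a bijection onto the forests that have these vertices as $k$ additional roots and have $z$ in the tree of an original root. The last condition is void if $z$ is a root. Otherwise, by symmetry, it holds for a proportion $c/(c+k)$ of the forests. Hence the $k$ vertices are children of $z$ with probability $(1+k/c)q^{-k}$ or $q^{-k}$, respectively. They can be chosen in at most $q^k/k!$ ways.
\end{proof}

\subsection{Orders of the components}
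We quote the planar case of \cite[Theorems 1.5--1.7]{KMS} (numbered as in the arXiv version), which refines \cite{KL}.

\begin{thm}[\cite{KMS}]\label{thm:orders}
In the ranges {\normalfont(a)} and {\normalfont(b)} we have $v(L)=2m-n+O_p(n^{2/3})$, and the second largest component has $O_p(n^{2/3})$ vertices. In the ranges {\normalfont(c)} and {\normalfont(d)}, and in the range {\normalfont(e)} if $t=o(n(\log n)^{-2/3})$, we have $v(R)=\Theta_p(r)$.
\end{thm}

\subsection{Properties of $\nu$}
For fixed $\varepsilon>0$ put $d^-(x):=\fl{\nu(x)-\varepsilon}$ and $d^+(x):=\fl{\nu(x)+\varepsilon}+1$. We have $g(\nu(x))=x$ and $d!=\Theta(g(d))$, and the derivative $(\log g)'(y)=\log y+1/(2y)$ is positive and tends to infinity with $y$. Therefore, as $x\to\infty$,
\begin{equation}\label{eq:nu}
d^-(x)!=o(x),\qquad d^+(x)!=\omega(x),\qquad d^\pm(x)\to\infty,\qquad d^\pm(x)=o(\log x).
\end{equation}

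\section{Proof strategy}\label{sec:strategy}
By \eqref{eq:nu}, errors of a constant factor in the number of vertices of a given degree do no harm. We first show by a rough count that the core of $L$ is small. Cayley's formula then tells us that $L$ has in expectation $\Theta(\ell/d!)$ vertices of degree $d+1$, which leads to (i).

For (ii) we take a vertex $w$ of $L$ with parent $p$ and a vertex $x$ of $R$, and we \emph{replace the edge $pw$ by $px$}. The tree below $w$ moves into $R$, and the component of $x$ moves into $L$. The graph stays planar, whatever that component looks like. As $w$ loses an edge and $x$ gains one, degree $d$ in $R$ corresponds to degree $d+1$ in $L$. Counting these switchings gives both bounds on $\Delta(R)$ from first moments in $L$. In particular, we never have to determine the number of edges of $R$.

Several ingredients are familiar. Conditioning on the core to obtain a uniform forest is also how $L$ is treated in \cite{KM}. Lemma~\ref{lem:count} is a crude form of the core--kernel count used in \cite{KL}, where vertex splitting appears as well. Double counting by adding edges between components is taken from McDiarmid, Steger, and Welsh \cite{MSW}, and double counting was applied to the maximum degree in \cite{MR}. The trees in Lemma~\ref{lem:branches} are fringe subtrees in the sense of Aldous \cite{Ald}. The switching above is in line with the local limits of $L$ and $R$ found in \cite{KMlocal}.

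\section{Few cycles and small cores}\label{sec:cycles}

\begin{lem}\label{lem:count}
For $1\le j\le2q$, the number of graphs in $\CC(q,j)$ whose core has $c$ vertices is at most
\[(100q/j)^{3j}\,q^q\,e^{-c(c-1)/(2q)}.\]
\end{lem}
\begin{proof}
The core is a subdivision of a loop if $j=1$, and otherwise of a connected planar multigraph of minimum degree at least three. In both cases the multigraph has at most $3j$ edges. By Tutte \cite{Tut} there are $2\cdot3^k(2k)!/(k!(k+2)!)\le12^k$ rooted planar maps with $k$ edges, so there are at most $13^{3j}$ such multigraphs up to isomorphism. The numbers of subdividing vertices on the edges can be chosen in at most $\binom{q+3j}{3j}\le(7q/j)^{3j}$ ways. Finally, there are at most $(q)_c\le q^ce^{-c(c-1)/(2q)}$ labellings of the core and at most $q^{q-c}$ forests.
\end{proof}

\begin{lem}\label{lem:cycles}
Let $m\le3n-6$ and $\tau:=\max\{0,m-n+1\}$. Whp every component $S$ of $P$ satisfies
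\[j(S)\le100\,v(S)^{3/4}+(2\tau+7)\log n.\]
\end{lem}
\begin{proof}
Fix $q\le n$ and $j\le2q$ with $j>100q^{3/4}+(2\tau+7)\log n$. Let $M$ count the graphs in $\PP(n,m)$ with a marked component $S$ such that $v(S)=q$ and $j(S)=j$. Let $M_0$ count the graphs in $\PP(n,m-j)$ with a marked tree component on $q$ vertices. By Lemma~\ref{lem:count},
\[M=M_0\,|\CC(q,j)|/q^{q-2}\le M_0\,n^3(100q/j)^{3j}.\]

A graph counted by $M_0$ has at least $n-m+j\ge j-\tau+1$ components. Add $j-\tau$ edges in turn, each joining two components, and then any $\tau$ edges that preserve planarity. When there are $k$ components, at least $n(k-1)/2$ pairs of vertices lie in different ones. So the number of possible sequences of edges is at least $(j-\tau)!\,(n/2)^{j-\tau}\ge j!\,(n/2)^jn^{-2\tau}$. Given the resulting graph in $\PP(n,m)$, there are at most $(3n)^j$ choices for the sequence and $n$ for the marked tree. Using $j!\ge(j/e)^j$ we obtain
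\[\frac{M}{|\PP(n,m)|}\le n^{2\tau+4}\left(\frac{6e\cdot10^6q^3}{j^4}\right)^{j}\le n^{2\tau+4}e^{-j}\le n^{-3}.\]
It remains to sum over the at most $2n^2$ pairs $(q,j)$.
\end{proof}

\begin{lem}\label{lem:core}
Let $q$ be large, $j\le q/(\log q)^6$, and $H\ur\CC(q,j)$. The probability that the core of $H$ has more than $q/(\log q)^2$ vertices is at most $e^{-\sqrt q}$.
\end{lem}
\begin{proof}
We may assume $j\ge1$. Every tree on $[q]$ extends to a graph in $\CC(q,j)$, and every such graph has at most $(3q)^j$ spanning trees. Thus $|\CC(q,j)|\ge q^{q-2}(3q)^{-j}$. By Lemma~\ref{lem:count} the probability is at most
\[q^3(3q)^j(100q)^{3j}\exp\left(-\frac{q}{3(\log q)^4}\right)=\exp\left(O\left(\frac{q}{(\log q)^5}\right)-\frac{q}{3(\log q)^4}\right).\qedhere\]
\end{proof}

\section{Degrees in a random connected planar graph}\label{sec:connected}
In this section $q\to\infty$, $j\le q/(\log q)^6$, $H\ur\CC(q,j)$, and $d=o(\log q)$ is an integer. We set $h:=(\log q)^2$ and call the core \emph{small} if it has at most $q/h$ vertices.

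\subsection{Upper bound}
Let $X_d=X_d(H)$ be the number of vertices of degree greater than $d$.

\begin{lem}\label{lem:upper}
For $d\ge1$ we have $\expec{X_d}=O(q/d!)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:children} the vertices outside the core contribute at most $q/d!$. If $j=0$, the single root contributes at most $2/d!$. So let $j\ge1$, and let $Z_i$ be the number of vertices that have degree $i$ in the core.

Let $i\ge3$, and take a graph in $\CC(q,j)$ with a small core $C$ and a vertex $z$ of degree $i$ in $C$. In a fixed plane drawing of $C$ choose one of the $i$ pairs $\{zy_1,zy_2\}$ of consecutive edges at $z$. Choose also a vertex $w$ outside $C$, and let $ux\dots w$ be the path from $C$ to $w$, where possibly $x=w$. Delete the edges $ux,zy_1,zy_2$ and add $zx,wy_1,wy_2$. The new core arises from $C$ by splitting $z$ into two vertices $z$ and $w$ joined by the path $zx\dots w$. It is connected, it is planar because the two edges were consecutive, and $z$ has degree $i-1$ in it. So the new graph lies in $\CC(q,j)$.

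Given the new graph and $z$, there are at most $i-1$ choices for $x$. Then $w$ is the first vertex of degree three met when following the core from $z$ along $zx$. This determines $\{y_1,y_2\}$ and $C$, and leaves at most $q/h$ choices for $u$. Hence
\[i\,(q-q/h)\,\expec{Z_i\mathbf 1_{\{\text{small core}\}}}\le(i-1)\,(q/h)\,\expec{Z_{i-1}}.\]
With $\eta:=qe^{-\sqrt q}$, Lemma~\ref{lem:core} gives $\expec{Z_i}\le\expec{Z_{i-1}}/(h-1)+\eta$ and $\expec{Z_2}\le q/h+\eta$. By induction, $\expec{Z_i}\le q(h-1)^{1-i}+2\eta$ for all $i\ge2$.

Given the core, a vertex counted by $Z_i$ has degree greater than $d$ in $H$ with probability at most $\min\{1,d^i/d!\}$. This is trivial for $i>d$, and otherwise follows from Lemma~\ref{lem:children} with $k=d+1-i$. As $d^2=o(h)$ and $d!\le e^h$, the core contributes at most
\[\frac q{d!}\sum_{i\ge2}\frac{d^i}{(h-1)^{i-1}}+2q\eta=o(q/d!).\qedhere\]
\end{proof}

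\subsection{Lower bound}
Let $w$ be a vertex outside the core, and let $T$ be the tree formed by $w$ and its descendants. We call $T$ a \emph{$d$-branch} with root $w$ if
\begin{equation}\label{eq:branch}
v(T)\le2d^2+1,\quad\text{$w$ has $d$ children,}\quad\text{all other vertices of $T$ have at most $d-2$ children.}
\end{equation}
Then $w$ has degree $d+1$ in $H$, and it is the only vertex of degree at least $d$ in $T$. Distinct $d$-branches are disjoint, as neither can contain the root of the other. A $0$-branch is a leaf. Let $Y_d=Y_d(H)$ be the number of $d$-branches.

\begin{lem}\label{lem:branches}
Let $d=0$ or $d\to\infty$. Then $\expec{Y_d}=\Omega(q/d!)$. If moreover $d!=o(q)$, then whp $Y_d>0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:core} we may condition on a small core, say with $c$ vertices. Let $\mathcal T$ be the set of rooted trees $T$ with vertex set $[v(T)]$ that satisfy \eqref{eq:branch}, and put $\sigma:=\sum_{T\in\mathcal T}e^{-v(T)}/v(T)!$.

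Take $k\in\{1,2\}$ and $T_1,\dots,T_k\in\mathcal T$ with $a$ vertices in total. There are $(q-c)_a/\prod_iv(T_i)!$ ways to place these trees on disjoint sets outside the core, preserving the order of the labels. To make them branches, we choose a forest on the other $q-a$ vertices and a parent in it for each of the $k$ roots. The expected number of $k$-tuples of branches of this form is therefore
\[\frac{(q-c)_a}{\prod_iv(T_i)!}\cdot\frac{c(q-a)^{q-a-c-1}(q-a)^k}{cq^{q-c-1}}=(1+o(1))\prod_{i=1}^k\frac{qe^{-v(T_i)}}{v(T_i)!}.\]
The relative error is $O(a(a+c)/q)$, which is uniformly $o(1)$ since $a=o(h)$ and $c\le q/h$. Summing, we get
\[\expec{Y_d}=(1+o(1))q\sigma\qquad\text{and}\qquad\expec{Y_d(Y_d-1)}=(1+o(1))(q\sigma)^2.\]
In view of Chebyshev's inequality, both claims follow once we show $\sigma=\Omega(1/d!)$.

For $d=0$ we have $\sigma=1/e$. Now let $d\to\infty$ and $d^2<b\le2d^2$. There are $(b+1)\binom bd\,db^{b-d-1}$ rooted trees on $[b+1]$ whose root has $d$ children. By Lemma~\ref{lem:children}, applied to the forest below the root, a proportion of at most $bd/(d-1)!\le1/2$ of them violate \eqref{eq:branch}. Hence
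\[\sigma\ge\frac1{2e\,d!}\sum_{d^2<b\le2d^2}\frac db\cdot\frac{(b)_d}{b^d}\cdot\frac{b^be^{-b}}{b!}=\Omega(1/d!),\]
because the three factors in the sum are of order $1/d$, $1$, and $1/d$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Fix $\gamma>0$. For a constant $K$, call $G\in\PP(n,m)$ \emph{typical} if
\begin{itemize}
\item $\ell/K\le v(L(G))\le K\ell$ and $r/K\le v(R(G))\le Kr$;
\item each component of $R(G)$ has at most $v(L(G))/2$ vertices;
\item each component $S$ of $G$ has $j(S)\le3\ell/(\log n)^7$.
\end{itemize}
By the hypotheses and Lemma~\ref{lem:cycles}, we can choose $K$ so that $P$ is typical with probability at least $1-\gamma$ for large $n$. As $\gamma$ is arbitrary, it suffices to show that only $o(|\PP(n,m)|)$ typical graphs violate (i) or (ii). Implicit constants may depend on $K$.

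We also need a weaker property. Call $G$ \emph{admissible} if $\ell/K\le v(L(G))\le2K\ell$ and $j(L(G))\le6\ell/(\log n)^7$. Both properties depend only on the labelled graph $R(G)$. Conditioned on $R$, the component $L$ is, up to relabelling, uniform in a class $\CC(q,j)$. In the admissible case $j\le q/(\log q)^6$ for large $n$, and $d^\pm(\ell),d^\pm(r)=o(\log q)$ by \eqref{eq:nu}, since $q\ge\sqrt n/K$. Lemmas~\ref{lem:upper} and~\ref{lem:branches} hold along every sequence of such pairs $(q,j)$, and hence uniformly. So for these four values of $d$, uniformly over admissible $R$,
\begin{equation}\label{eq:moments}
\expec{X_d(L)\mid R}=O(\ell/d!),\qquad\expec{Y_d(L)\mid R}=\Omega(\ell/d!),\qquad\expec{Y_0(L)\mid R}=\Omega(\ell).
\end{equation}

\smallskip\noindent\emph{The largest component.}
Condition on a typical $R$. By \eqref{eq:nu} and \eqref{eq:moments}, whp no vertex of $L$ has degree greater than $d^+(\ell)$. By \eqref{eq:nu} and Lemma~\ref{lem:branches}, whp $L$ has a $d^-(\ell)$-branch, whose root has degree $d^-(\ell)+1$. This proves (i).

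\smallskip\noindent\emph{The switching.}
Let $G$ be typical. Let $T$ be a $0$-branch or a $d^-(r)$-branch of $L(G)$, with root $w$, and let $p$ be the parent of $w$. For a vertex $x$ in a component $S$ of $R(G)$ define
\[G':=G-pw+px.\]
The new edge joins two components of $G-pw$, so $G'\in\PP(n,m)$. Since $v(T)=o((\log n)^2)$, the connected graph $L(G)\setminus T$ has more than $v(L(G))/2$ vertices. Hence $L(G')$ consists of $L(G)\setminus T$ and $S$ joined by the bridge $px$, and $R(G')=(R(G)\setminus S)\cup T$. In particular, $v(L(G'))\le2K\ell$ and $j(L(G'))=j(L(G))+j(S)$.

\smallskip\noindent\emph{Upper bound on $\Delta(R)$.}
Let $d:=d^+(r)$, and let $\mathcal A$ be the set of typical graphs $G$ with $\Delta(R(G))\ge d$. For each $G\in\mathcal A$ fix a vertex $x$ of $R(G)$ of degree at least $d$, and switch with each $0$-branch $\{w\}$. Membership in $\mathcal A$ depends only on $R(G)$, so by \eqref{eq:moments} there are $\Omega(\ell)|\mathcal A|$ such switchings.

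Each resulting $G'$ has $v(L(G'))\ge v(L(G))$, so it is admissible and $v(R(G'))\le Kr$. Given $G'$, there are at most $X_d(L(G'))$ choices for $x$ and at most $Kr$ for $w$. These determine $G$, because $p$ is the only neighbour of $x$ in the largest component of $L(G')-x$. Summing over admissible $G'$ with the help of \eqref{eq:moments} gives
\[\Omega(\ell)\,|\mathcal A|\le Kr\cdot O(\ell/d!)\,|\PP(n,m)|.\]
Thus $\prob{P\in\mathcal A}=O(r/d!)=o(1)$ by \eqref{eq:nu}.

\smallskip\noindent\emph{Lower bound on $\Delta(R)$.}
Let $d:=d^-(r)$, and let $\mathcal B$ be the set of typical graphs $G$ with $\Delta(R(G))<d$. For each $G\in\mathcal B$ switch with each $d$-branch of $L(G)$ and each vertex $x$ of $R(G)$. Again membership in $\mathcal B$ depends only on $R(G)$, so by \eqref{eq:moments} there are $\Omega(r\ell/d!)|\mathcal B|$ such switchings.

In the resulting graph, $w$ is the only vertex of $R(G')$ of degree at least $d$. So the switching is determined by $G'$ and the oriented edge $(p,x)$ of $L(G')$, for which there are at most $6v(L(G'))\le12K\ell$ choices. Therefore
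\[\Omega(r\ell/d!)\,|\mathcal B|\le12K\ell\,|\PP(n,m)|,\]
and $\prob{P\in\mathcal B}=O(d!/r)=o(1)$ by \eqref{eq:nu}. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}}
In each range we have $r\to\infty$, and $\ell\ge\sqrt n$ and $m\le n+\ell/(\log n)^8$ for large $n$. The other hypotheses of Theorem~\ref{thm:general} follow from Theorem~\ref{thm:orders}. Indeed, in (a) and (b) we have $2m-n=\Theta(\ell)$, $\ell\gg n^{2/3}$, and $n-(2m-n)=\Theta(n)$, while in (c)--(e) we have $r=o(n)$. Hence (i) and (ii) hold whp. The last assertion is the case $\varepsilon=1/3$. \qed

\section{The remaining regimes: Proofs of Theorems~\ref{thm:sub} and~\ref{thm:dense}}\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:sub}}
For $m\le n/2+O(n^{2/3})$ the probability that $G=G(n,m)$ is planar stays bounded away from $0$ \cite{Bri,LPW}. As in \cite{KM}, it therefore suffices to prove the bounds for $G$. We do so by the classical moment computation (cf.\ \cite{Bol}). Assume $\varepsilon<1$, and put $N:=\binom n2$, $\lambda:=2m/n$, $\nu:=\nu(n,2m)$, and $\varphi(y):=n\lambda^y/g(y)$. For integers $d\ge1$,
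\begin{equation}\label{eq:gnm}
\prob{\Delta(G)\ge d}\le n\binom{n-1}d(m/N)^d\le n\lambda^d/d!=\Theta(\varphi(d)).
\end{equation}
If $m\le n^{1/3}$, then $\varphi(2)=o(1)$. So $1<\nu<2$ and whp $\Delta(G)=1$, as required.

Let $m>n^{1/3}$. We have $\nu=o(\log n)$, since $\varphi(\delta\log n)\to0$ for every $\delta>0$. The equation $\varphi(\nu)=1$ reads $(e\lambda/\nu)^\nu=\sqrt\nu/n$, whence $\lambda/\nu\to0$. Thus $(\log\varphi)'(y)<\log(\lambda/y)\to-\infty$ uniformly for $y\ge\nu/3$. In particular $\varphi(\fl{\nu+\varepsilon}+1)\to0$, and \eqref{eq:gnm} gives the upper bound.

For the lower bound we may assume $d:=\fl{\nu-\varepsilon}\ge1$. Then $d\ge\nu/3$, so $\varphi(d)\to\infty$. Put $\pi_d:=e^{-\lambda}\lambda^d/d!$. As $d^2=o(m)$, the probabilities that one or two given vertices have degree $d$ are
\[\frac{\binom{n-1}d\binom{N-n+1}{m-d}}{\binom Nm}=(1+o(1))\pi_d\qquad\text{and}\qquad\sum_{i=0}^1\frac{\binom{n-2}{d-i}^2\binom{N-2n+3}{m-2d+i}}{\binom Nm}=(1+o(1))\pi_d^2,\]
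where the term $i=1$ is $O(d^2/m)$ times the term $i=0$. Since $n\pi_d=\Theta(\varphi(d))\to\infty$, Chebyshev's inequality shows that whp some vertex has degree $d$. \qed

\subsection{Proof of Theorem~\ref{thm:dense}}
Following \cite{KM}, we raise the maximum degree by joining a vertex to both ends of an edge. We take this vertex from a \emph{pendant triangle}, i.e.\ a triangle joined to the rest of the graph by exactly one edge. This avoids the asymptotic enumeration of planar graphs \cite{GN} used in \cite{KM}. Instead we use that for some $\beta>0$ whp $P$ has at least $\beta n$ pendant triangles, by Gerke, McDiarmid, Steger, and Wei\ss l \cite[Theorem 3.1]{GMSW} (restated in \cite[Proposition 2]{Dow}). Distinct pendant triangles are disjoint.

Let $G\in\PP(n,m)$ have at least $\beta n$ pendant triangles, and fix a vertex $z$ of degree $d=\Delta(G)\ge3$. Choose a neighbour $x$ of $z$, and a vertex $w$ of degree two in a pendant triangle not containing $z$. There are at least $d(\beta n-1)$ choices. Replace the two edges at $w$ by $wz$ and $wx$. The new graph lies in $\PP(n,m)$ and has maximum degree $d+1$, attained by at most two vertices. To undo the operation we choose $z$, its neighbour $w$, and the edge between the old neighbours of $w$, in at most $2(d+1)\cdot3n$ ways. Hence, uniformly in $d$,
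\[\prob{\Delta(P)=d+1}\ge\frac\beta{10}\,\prob{\Delta(P)=d}-o(1).\]
Suppose that $|I|\le A$ for a fixed integer $A$ along a subsequence. There we can choose $d=d(n)$ with $\prob{\Delta(P)=d}\ge1/(2A)$ for large $n$. Then each of the $A+1$ values $d,\dots,d+A$ has probability bounded away from $0$, and so eventually lies in $I$. This is a contradiction. \qed

\section{Discussion}\label{sec:discussion}
Kang and Missethan \cite{KM} asked whether $\Delta(P)$ is concentrated on a bounded set when $m=n+t$ with $t=n^{1+o(1)}$ and $t=o(n)$. Theorem~\ref{thm:main} answers this affirmatively for $t\le n/(\log n)^8$. We have not optimised the exponent $8$. Our argument does need some power of $\log n$, since Section~\ref{sec:connected} requires the proportion of vertices in the core to be small in terms of $d$. The following part of their question is thus left open here.

\begin{question}
Let $m=n+t$ with $n/(\log n)^8<t=o(n)$. For which $t$ is $\Delta(P)$ concentrated on a set of bounded size?
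\end{question}

\end{document}
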